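\documentclass[letter,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{geometry}

\newcommand{\myparagraph}[1]{\smallskip\noindent {\bf #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\con}[2]{#1\langle #2\rangle}

\begin{document}

\title{Deterministic Batch-dynamic Trees in Optimal Work and Span}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A batch-dynamic tree data structure maintains a forest on $n$ vertices under batches of edge insertions and deletions, and answers connectivity, path, subtree and non-local queries. Acar et al.\ [\textit{ESA'20}] process $k$ updates in $O(k\log(1+n/k))$ expected work and $O(\log n\log^* n)$ span w.h.p. Later work reached $O(\log n)$ span with randomization. Anderson and Blelloch [\textit{SPAA'24}] removed the randomization at a small cost in span, and asked whether that cost is necessary.

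We show that it is not. We maintain rake-compress trees deterministically in $O(k\log(1+n/k))$ work and $O(\log n)$ span per batch, in the worst case, both on the EREW PRAM and in the binary-forking model. The algorithm contracts the forest under doubling limits on cluster size, and uses bits of subtree sizes in place of coin flips. We also prove matching lower bounds for every batch size. The work is optimal in the cell-probe model. Among work-optimal structures whose queries navigate by pointers, none performs both updates and queries in $o(\log n)$ span.
\end{abstract}

\section{Introduction}

Dynamic trees, introduced by Sleator and Tarjan~\cite{ST83}, represent a forest that changes by \emph{links} and \emph{cuts}. Sequentially, an operation costs $O(\log n)$ time. In the \emph{batch-dynamic} setting $k$ updates arrive together, and we want to apply them with little total work and in low span.

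Acar, Anderson, Blelloch, Dhulipala and Westrick~\cite{AABDW20} solved this problem for rake-compress (RC) trees, which support a very wide range of queries. Their algorithm takes $O(k\log(1+n/k))$ expected work and $O(\log n\log^* n)$ span w.h.p.\ on the CRCW PRAM. It has since been improved in two directions. With randomization, the span can be $O(\log n)$ w.h.p.~\cite{AB24}. For path queries and for subtree queries this is now known even in the binary-forking model~\cite{DD26}. Without randomization, the best span is $O(\log n\log^{(c)}k)$ for any constant $c$, due to Anderson and Blelloch~\cite{AB24}, who ask whether $O(\log n)$ is possible.

This paper has two goals. The first is to obtain all of these improvements in one data structure, which answers that question.

\begin{theorem}\label{thm:main}
There is a deterministic data structure of size $O(n)$ that maintains an RC tree of a bounded-degree forest on $n$ vertices. A batch of $k$ edge insertions and deletions takes $O(k\log(1+n/k))$ work and $O(\log n)$ span in the worst case, on the EREW PRAM and in the binary-forking model. Connectivity, subtree-sum, path-sum, diameter, lowest common ancestor, center and median queries are read-only and take $O(\log n)$ worst-case time each.
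\end{theorem}

\noindent On the EREW PRAM we take the batch in adjacency-list form, that is, grouped by endpoint. On the CRCW PRAM and in the binary-forking model a plain list of edges suffices. Section~\ref{sec:apps} extends the theorem to arbitrary degrees.

The second goal is to determine whether further improvement is possible.

\begin{theorem}\label{thm:lower}
Let $1\le k\le n/2$. Consider a deterministic or zero-error randomized data structure, with words of $\Theta(\log n)$ bits, that maintains a forest of paths under batches of $k$ updates.
\begin{enumerate}[leftmargin=16pt]
\item If it answers batches of $k$ connectivity queries, then its amortized expected work per batch of updates or queries is $\Omega(k\log(1+n/k))$.
\item Suppose that its updates take $O(k\log(1+n/k))$ amortized work, and that it has a pointer-based query (Definition~\ref{def:pointer}) for the least vertex of a given tree. Then its updates or its queries have worst-case span $\Omega(\log n)$, on the EREW PRAM and in the binary-forking model.
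\end{enumerate}
\end{theorem}

\noindent In summary, the contributions are:
\begin{enumerate}[leftmargin=16pt]
\item A form of tree contraction in which each level can be repaired in a constant number of deterministic local steps.
\item A schedule for these repairs that needs no load balancing and no global barrier between levels.
\item Deterministic list ranking in linear work and logarithmic span in the binary-forking model. To our knowledge this previously required randomization~\cite{BFGS20}.
\item Lower bounds for all batch sizes, obtained by adapting known cell-probe techniques.
\end{enumerate}

\paragraph{Technical overview.}
A contraction has $\Theta(\log n)$ levels, so we can afford constant span per level on average. Two tasks stand in the way: choosing an independent set of vertices to contract, and distributing the changed vertices among processors. We prepare for both once per batch.

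At level $\ell$ we contract as much as possible without creating a cluster of $2^\ell$ or more vertices. Because of this rule, along a chain of contractible vertices the subtree size decreases at a rate of $\Theta(2^\ell)$ per vertex. A suitable bit of the subtree size therefore changes every $O(1)$ vertices, and can serve as a coin flip. Subtree sizes do not depend on the contraction, so a single Euler tour computation supplies the coins for all levels.

The same rule bounds the number of level-$\ell$ vertices in any region in terms of the region's size and boundary alone. We can therefore divide the new forest among the processors in advance, and know that the load will be balanced at every level. Each processor then synchronizes only with its neighbors.

\paragraph{Related Work.}
RC trees~\cite{ABV05} are derived from the tree contraction of Miller and Reif~\cite{MR85}. Tseng et al.~\cite{TDB19} gave randomized batch-parallel Euler tour trees. Ikram et al.~\cite{IBAB25} study batch queries on RC trees, and UFO trees~\cite{DSGD26} handle high degrees directly with polylogarithmic span. De Man and Dhulipala~\cite{DD26} obtain link-cut trees and Euler tour trees with $O(k\log(1+n/k))$ expected work and $O(\log n)$ span w.h.p., using treaps and compare-and-swap. The closest work to ours is~\cite{AB24}, which repairs a maximal independent set at each level by deterministic coloring.

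Several of our ingredients have precedents. Maximal clusterings under a size limit go back to Frederickson~\cite{F97}, and Amarilli et al.~\cite{ABJP25} call them saturated. Dudek and Gawrychowski~\cite{DG18} build static top trees under geometrically growing limits. Lemma~\ref{lem:grow} is our version of the two-frontier argument of~\cite{AABDW20,AB24}. Our summary of the forest around the updates resembles the compressed path trees of~\cite{ABT20}, and our division among processors resembles the bridges of Gazit, Miller and Teng~\cite{GMT88}. Lower bounds for batches were asked for in~\cite{AABD19}. Our work bound is the argument of P\u{a}tra\c{s}cu and Demaine~\cite{PD06} on a grid of a different shape. Our span bound applies the chronogram method~\cite{FS89}, as refined by P\u{a}tra\c{s}cu and Tarni\c{t}\u{a}~\cite{PT07}, to chains of pointers.

\section{Preliminaries}

Logarithms are in base two. We assume $k\le n$, since a larger batch can be split into $O(1)$ batches, deletions first. Throughout,
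\[
h=\lfloor\log n\rfloor+1,\qquad W=k\log(1+n/k),\qquad p=\lceil W/h\rceil .
\]
Then $ph=O(W)$ and $\sum_{\ell=0}^h\min(k,n/2^\ell)=O(W)$. Until Section~\ref{sec:apps} the maximum degree is three, and each vertex has three \emph{slots} for its edges.

\subsection{Parallel Models}

\myparagraph{EREW PRAM} Processors run in lock step, and no two may access the same cell in one step~\cite{J92}. The span is the number of steps, and the work is the span times the number of processors.

\myparagraph{Binary-forking model} Asynchronous threads share a memory, may fork one child at a time, and may use an atomic test-and-set~\cite{BFGS20}. The work is the number of instructions, and the span is the length of the longest chain of dependent instructions. A barrier among $m$ threads costs $\Theta(\log m)$ span.

Threads can pass a message through a \emph{mailbox}, which has one sender, one receiver, and an initially clear flag. The sender stores the message, the receiver stores its continuation, and each then applies test-and-set to the flag. Whoever comes second resumes the receiver. This takes constant work and never blocks the sender.

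\subsection{Parallel Primitives}\label{sec:prims}

Scans and filters on $m$ elements take $O(m)$ work and $O(\log m)$ span in both models. We also need list ranking.

\begin{lemma}\label{lem:list}
Given $m$ elements linked into disjoint cycles, we can arrange them in an array, with each cycle contiguous and in order, deterministically in $O(m)$ work and $O(\log m)$ span in both models.
\end{lemma}

\noindent On the EREW PRAM this is optimal list contraction~\cite{CV88,AM91}, which works by splicing out elements and so applies to cycles as well as lists. Appendix~\ref{app:list} proves the binary-forking case. By the Euler tour technique~\cite{J92}, the same bounds cover rooting a forest and computing its components, preorder and subtree sums.

The \emph{closure} of a set $Y$ in a rooted forest consists of $Y$ and every vertex that has two children whose subtrees meet $Y$. It has at most $2|Y|$ vertices and can be found from subtree sums. After it is removed, each remaining component has at most one neighbor above it and at most one below it.

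\section{Saturated Tree Contraction}

Let $F$ be a forest with vertex set $V=\{1,\dots,n\}$. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one end in $S$. We call $S$ \emph{slim} if it is connected and $|\partial S|\le2$. We call it \emph{$\ell$-small} if it is slim and $|S|<2^\ell$. We say that $S$ \emph{touches} a set $N$ if it contains or is adjacent to a vertex of $N$.

\myparagraph{Contraction and clusters} A stage of a contraction is described by its set $A$ of \emph{live} vertices. The \emph{clusters} of $A$ are the components of $F-A$, and $A$ is \emph{valid} if they are all slim. For valid $A$, the \emph{contracted forest} $\con FA$ has vertex set $A$, with two vertices adjacent when the path between them has no live inner vertex.

The \emph{star} of $v\in A$ consists of $v$ and the clusters adjacent to it. Equivalently, it is the connected set whose only live vertex is $v$ and whose outside neighbors are all live. The degree of $v$ in $\con FA$ is the number of boundary edges of its star. Every vertex lies in at most two stars.

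Deleting $v$ from $A$ turns its star into a cluster. If the star is slim, this is a \emph{finalize}, \emph{rake} or \emph{compress} operation, according to whether the degree is zero, one or two.

\begin{lemma}\label{lem:slimstar}
Let $A$ be valid. If a slim set $S$ meets $A$ and all its outside neighbors are in $A$, then $S$ contains a slim star of $A$.
\end{lemma}
\begin{proof}
The stars of the $j$ live vertices of $S$ lie in $S$. These vertices induce a subtree of $\con FA$ with at most two edges leaving it. Their degrees sum to at most $2(j-1)+2$, so one has degree at most two.
\end{proof}

\begin{definition}[Saturated hierarchy]
A set $A$ is \emph{$\ell$-saturated} if all of its clusters, and none of its stars, are $\ell$-small. A \emph{saturated hierarchy} is a chain $V=V_0\supseteq V_1\supseteq\dots\supseteq V_h$ in which each $V_\ell$ is $\ell$-saturated. We write $F_\ell=\con F{V_\ell}$. The \emph{level} of $v$ is the largest $\ell$ with $v\in V_\ell$.
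\end{definition}

\noindent Note that $V$ is $0$-saturated. Also $V_h=\emptyset$, since a vertex of degree at most one in $F_h$ would have an $h$-small star. The main property of saturated sets is that they are sparse in every region.

\begin{lemma}\label{lem:sparse}
If $A$ is $\ell$-saturated, then $|S\cap A|\le4|\partial S|+4|S|/2^\ell$ for every $S\subseteq V$.
\end{lemma}
\begin{proof}
Both sides add up over the components of $S$, so assume that $S$ is connected. Then $S\cap A$ induces a subtree of $\con FA$, and at least half of its vertices have degree at most two in that subtree. Let $v$ be one of them.

There are at most $2|\partial S|$ choices of $v$ whose star contains the inner end of an edge of $\partial S$. For any other $v$, the star and its neighbors lie in $S$. The star is then slim, so it has at least $2^\ell$ vertices. There are at most $2|S|/2^\ell$ such $v$.
\end{proof}

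\noindent In particular,
\begin{equation}\label{eq:15}
|V_\ell|\le4n/2^\ell,\qquad\text{and an $\ell$-small set contains at most $15$ vertices of $V_{\ell-1}$.}
\end{equation}

\section{Dynamizing Saturated Contraction}\label{sec:dyn}

Suppose a batch changes $F$ into $F'$. We turn a saturated hierarchy $(V_\ell)$ of $F$ into a saturated hierarchy $(V'_\ell)$ of $F'$, and write $F'_\ell=\con{F'}{V'_\ell}$. This section defines the new hierarchy and shows that it can be computed locally. Section~\ref{sec:rc} gives the parallel implementation.

\myparagraph{Origins and pieces} Let $U$ be a set of $O(k)$ vertices that contains the endpoints of all updated edges and is valid in $F$. Section~\ref{sec:build} shows how to find one. We call its members \emph{origins}. Every vertex outside $U$ has the same edges in $F$ and $F'$.

A \emph{piece} is a component of $F-U=F'-U$ that is adjacent to $U$. It is slim in both forests. Its \emph{gates} are its one or two vertices adjacent to $U$. A \emph{part} is a piece or a single origin. There are $O(k)$ parts, and they partition the trees of $F'$ that meet $U$.

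\myparagraph{Coins} Root each of these trees at an origin, and let $s(v)$ be the size of the subtree of $v$ in $F'$. Let $\sigma(v)$ be the value of $s$ at the highest vertex of the part containing $v$. For a constant $c$ fixed below, define
\[
\textsc{Heads}(\ell,v)=\left\lfloor\frac{\sigma(v)}{c\,2^\ell}\right\rfloor\bmod2 .
\]

\subsection{Algorithm}

Set $V'_0=V$ and run Algorithm~\ref{alg:phase} for $\ell=1,\dots,h$. During phase $\ell$, a live vertex is \emph{removable} if its current star in $F'$ is $\ell$-small. A phase first replays the old contraction wherever it still fits, and then contracts greedily.

\begin{algorithm}[h]
\caption{Computing $V'_\ell$ from $V'_{\ell-1}$}\label{alg:phase}
\small
\begin{algorithmic}[1]
\Procedure{Phase}{$\ell$}
\State $A\gets V'_{\ell-1}$
\State delete from $A$ the vertices of all $\ell$-small components of $F'-(A\cap V_\ell)$ \Comment{replay}
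\While{some vertex is removable} \Comment{saturation}
\State $I\gets$ the greedy maximal independent set of removable vertices of $\con{F'}A$,
\Statex \hspace{5.5em} taken in increasing order of $(\textsc{Heads}(\ell,v),v)$
\State $A\gets A\setminus I$
\EndWhile
\State $V'_\ell\gets A$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
All clusters are $\ell$-small throughout phase $\ell$. The loop runs at most $15$ times, and $V'_\ell$ is $\ell$-saturated.
\end{lemma}
\begin{proof}
The replay turns each $\ell$-small component into a cluster and leaves the clusters outside these components unchanged. Deleting a vertex changes only the stars of its neighbors in $\con{F'}A$. So we may regard the vertices of $I$ as deleted one at a time, each creating an $\ell$-small cluster. When the loop ends, no star is $\ell$-small.

We claim that a vertex $v$ that is removable at the start of iteration $i$ has at least $i$ vertices of $V'_{\ell-1}$ in its star. This is clear for $i=1$. For $i>1$, some neighbor $u$ of $v$ was deleted in iteration $i-1$. Otherwise $v$ was already removable then, and $I$ was not maximal. The star of $v$ now contains $v$ and the former star of $u$, which proves the claim. By~\eqref{eq:15}, $i\le15$.
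\end{proof}

\subsection{Analysis}

We first show that the two hierarchies differ only near the origins. This holds for any order of the greedy choices.

A \emph{zone} is a connected subset of a piece that contains a gate and has at most two boundary edges within the piece. Thus a zone has at most four boundary edges in $F$ or $F'$. A gate by itself is a zone. Let $N(t)$ be the union of $U$ and all zones of size at most $t$, and put $N_\ell=N(2^{\ell+2}-4)$.

\begin{lemma}\label{lem:grow}
If, in $F$ or in $F'$, a slim set $S$ touches $N(t)$, then $S\subseteq N(t+|S|)$.
\end{lemma}
\begin{proof}
If $S$ touches $U$, then each component of $S\setminus U$ contains a gate, and its boundary edges within its piece belong to $\partial S$. So it is a zone.

Otherwise $S$ lies in one piece and touches a zone $Z$ of size at most $t$. It suffices to show that $S\cup Z$ is a zone. This is clear if one set contains the other. If not, some boundary edge of $Z$ leads into $S$, and some boundary edge of $S$ leads into $Z$. Each set then contributes at most one boundary edge to the union within the piece.
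\end{proof}

\begin{lemma}\label{lem:local}
The symmetric difference $V_\ell\triangle V'_\ell$ is contained in $N_\ell$. So is every vertex that is removable at some time after the replay of phase $\ell$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, starting from $V_0=V'_0$. Let $A$ be the live set just after the replay, and let $N^*=N(2^{\ell+1}-4+2^\ell)$. We first show that $A\triangle V_\ell\subseteq N^*$.

The replay deletes no vertex of $V_\ell$. Hence $V_\ell\setminus A\subseteq V_{\ell-1}\setminus V'_{\ell-1}\subseteq N_{\ell-1}$. Next let $x\in A\setminus V_\ell$, and let $C$ be the cluster of $V_\ell$ in $F$ that contains $x$. Suppose that $C$ does not touch $N_{\ell-1}$. Then it has the same edges in $F'$, and by induction its neighbors lie in $V'_{\ell-1}\cap V_\ell$. The replay would then have deleted $x$. So $C$ touches $N_{\ell-1}$, and Lemma~\ref{lem:grow} gives $C\subseteq N^*$.

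Now let $v$ be removable at some later time, with star $S$. Let $v_0$ be the first vertex of $S$ that the loop deleted, or $v$ if there is none. The star $S_0\subseteq S$ that $v_0$ had at that time is $\ell$-small, and it is also the star of $v_0$ with respect to $A$. If $S_0$ did not touch $N^*$, then $S_0$ and its neighbors would avoid both $U$ and $A\triangle V_\ell$. This would make $S_0$ an $\ell$-small star of $V_\ell$ in $F$, which is impossible. So $S$ touches $N^*$, and Lemma~\ref{lem:grow} gives $S\subseteq N_\ell$.

Finally, $V'_\ell$ is obtained from $A$ by deleting removable vertices, so $V_\ell\triangle V'_\ell\subseteq N_\ell$.
\end{proof}

\myparagraph{Affected vertices} For $v\in V'_{\ell-1}$, let $R(v)$ be the star of $v$ in $V'_\ell$ if $v$ survives phase $\ell$, and the cluster of $V'_\ell$ containing $v$ otherwise. We call $v$ \emph{affected} in phase $\ell$ if $R(v)$ touches $N_\ell$. If $v$ is unaffected, then on $R(v)$ and its neighbors the two forests agree, and by Lemma~\ref{lem:local} so do the two hierarchies up to level $\ell$.

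An \emph{entrance} of a piece $K$ in phase $\ell$ is a vertex of $K\cap V'_{\ell-1}$ that is the only vertex of $V'_{\ell-1}$ on its path to some gate of $K$. Each gate gives at most two entrances. An origin in $V'_{\ell-1}$ is the entrance of its own part. Every edge of $F'_{\ell-1}$ between different parts joins two entrances, and a part with no entrance has no live vertex.

The \emph{window} of a part consists of its live vertices within distance $63$ of one of its entrances in $F'_{\ell-1}$. Windows have constant size. We let $c$ be a power of two larger than that size.

\begin{lemma}\label{lem:window}
Every vertex affected in phase $\ell$ lies in a window. In particular, each part contains fewer than $c$ removable vertices during the loop.
\end{lemma}
\begin{proof}
This is clear for origins. Let $v$ be an affected vertex of a piece $K$. Follow a path in $R(v)$ from $v$ until it first touches $N_\ell$. Since gates belong to $N_\ell$, this path stays in $K$ and touches a zone $Z\subseteq K$ with $|Z|<2^{\ell+2}$. Continue inside $Z$ to a gate.

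The first portion lies in $v$ and one cluster of $V'_\ell$, so by~\eqref{eq:15} it has at most $16$ vertices of $V'_{\ell-1}$. By Lemma~\ref{lem:sparse}, $Z$ has at most $16+32$ such vertices. Hence $v$ is within distance $63$ of an entrance. Removable vertices lie in $N_\ell$, so they are affected.
\end{proof}

We now show that the coins break symmetry.

\begin{lemma}\label{lem:coins}
During the loop of phase $\ell$, a path of removable vertices in $\con{F'}A$ on which $\textsc{Heads}(\ell,\cdot)$ is constant has fewer than $12c$ vertices.
\end{lemma}
\begin{proof}
The vertices lie in order on a path of $F'$, which first ascends and then descends. It is therefore enough to show $t<6c$ for such a path $v_1,\dots,v_t$ in which each $v_i$ is an ancestor of $v_{i+1}$. We may assume $t>2c$.

Let $1<i<t$, and let $S$ be the star of $v_i$. By Lemma~\ref{lem:slimstar}, $S$ contains a slim star of $V'_{\ell-1}$, so $2^{\ell-1}\le|S|<2^\ell$. The only boundary edges of $S$ lead up to $v_{i-1}$ and down to $v_{i+1}$. So $S$ is the subtree of a child of $v_{i-1}$ with the subtree of $v_{i+1}$ removed. It follows that
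\begin{equation}\label{eq:rate}
s(v_i)-s(v_{i+1})<2^\ell\qquad\text{and}\qquad s(v_{i-1})-s(v_{i+1})\ge2^{\ell-1}.
\end{equation}

Write $\sigma_i=\sigma(v_i)$. This sequence is nonincreasing. Parts are connected and have fewer than $c$ removable vertices, so for $i\ge c$ the part of $v_i$ does not contain $v_{i-c+1}$. Thus
\[
s(v_i)\le\sigma_i\le s(v_{i-c+1}).
\]
For $c<i<t$, this and~\eqref{eq:rate} give $\sigma_i-\sigma_{i+1}<c\,2^\ell$. So the quotient $\lfloor\sigma_i/(c2^\ell)\rfloor$ drops by at most one per step. Its parity is constant, so it is constant for $c<i\le t$. Therefore
\[
c\,2^\ell>\sigma_{c+1}-\sigma_t\ge s(v_{c+1})-s(v_{t-c+1})\ge2^{\ell-1}\lfloor(t-2c)/2\rfloor ,
\]
which gives $t<6c$.
\end{proof}

\begin{lemma}\label{lem:radius}
There is a constant $r$ with the following property. Label each vertex of $F'_{\ell-1}$ with its name, its coin, the sizes of its adjacent clusters, and whether it belongs to $V_\ell$. For $v\in V'_{\ell-1}$, the labels within distance $r$ of $v$ determine whether $v\in V'_\ell$, which vertices of $V'_{\ell-1}$ lie in $R(v)$, and the neighbors of $R(v)$.
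\end{lemma}
\begin{proof}
By~\eqref{eq:15}, the replay decision for $v$ requires exploring at most $16$ vertices of its component. During the loop every cluster has at most $15$ vertices of $V'_{\ell-1}$. Hence current stars, current adjacencies and removability can be determined within constant distance in $F'_{\ell-1}$.

Membership of a vertex in the greedy independent set depends only on the paths from it along which $(\textsc{Heads}(\ell,v),v)$ decreases. Such a path consists of at most two runs of equal coins, so by Lemma~\ref{lem:coins} it has fewer than $24c$ vertices. Each iteration thus has constant radius, and there are at most $15$ iterations.
\end{proof}

\section{Parallel Rake-compress Trees}\label{sec:rc}

A saturated hierarchy defines an RC tree as follows. For each $\ell$ and each cluster $C$ of $V_\ell$, delete the vertices of $C\cap V_{\ell-1}$ one at a time, always choosing the least vertex whose star is slim. Lemma~\ref{lem:slimstar} shows that there is one, and different clusters do not interact.

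The deletion of $v$ creates an RC node, which represents the star of $v$ and all edges incident to it. Its children are the base vertex $v$ and, for each edge at $v$, either the base edge (if the other end is live) or the node of the cluster containing the other end. This is the usual RC tree of a sequence of rakes and compresses~\cite{ABV05,AABDW20}. We identify $v$ with its node. Each node carries a constant-size annotation, computed from those of its children in constant time.

Levels do not decrease along a path to the root, and by~\eqref{eq:15} such a path has at most $15$ vertices of each level. The height is therefore $O(\log n)$.

\subsection{Building and maintaining RC trees}\label{sec:build}

\myparagraph{The data structure} An RC node stores its parent, its position among its siblings, its children, its size, level and annotation, and the vertices and slots at which it is attached.

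For each $v\in V_\ell$ we keep a \emph{record} $(v,\ell)$. It holds the weight of $v$ and an \emph{up pointer} to $(v,\ell+1)$, if that exists. For each slot it holds the base edge or cluster attached there, with its size and annotation, and the record and slot of the neighbor in $F_\ell$, if any. It also has $2r$ mailboxes per slot. Unused records are kept on a stack.

Finally, a \emph{directory} lists the vertices of each level $\ell$ in an array of length $\lfloor4n/2^\ell\rfloor$, with a stack of its empty positions. By~\eqref{eq:15} the total space is $O(n)$.

An update has four steps. We show that each takes $O(W)$ work and $O(\log n)$ span.

\myparagraph{Step 1: Finding the parts} In the binary-forking model or on the CRCW PRAM, first group the batch by endpoint. Each update claims one of $O(1)$ cells at each endpoint, by test-and-set or in $O(1)$ rounds of concurrent writes.

Let $U_0$ be the set of endpoints and let $L=\lceil\log(1+n/k)\rceil$. Let $X$ consist of $V_L$, $U_0$, and all RC ancestors of $U_0$. We read $V_L$ from $O(k)$ cells of the directory and mark it. Each unmarked endpoint marks itself, and then walks upward, marking nodes, until it passes a root or meets a marked node. A walk has at most $15L$ steps, so the work and $|X|$ are $O(W)$. In the binary-forking model, marking is a test-and-set. On the EREW PRAM the walkers occupy distinct nodes, and siblings take turns accessing their parent.

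The set $X$ is closed under RC ancestors. So every component of $F-X$ adjacent to $X$ is represented by an unmarked child of a node of $X$. Every edge within $X$ is also a child of a node of $X$. From these children we build the forest $G$ obtained by shrinking each such component to one vertex, weighted by its size.

Root the trees of $G$ at vertices of $X$, and let $U$ be the closure of $U_0$ in $G$. A shrunken vertex has at most one child, so $U\subseteq X$. Moreover $|U|\le4k$, and $U$ is valid in $F$. The components of $G-U$ adjacent to $U$ give the pieces and their sizes.

Now apply the batch to the level-$0$ records, and form the forest $H$ whose nodes are the parts and whose edges are the edges of $F'$ between parts. Root its trees at origins. Subtree sums in $H$ give $\sigma$ for every part. Apart from the walks, this step consists of $O(1)$ primitives from Section~\ref{sec:prims} on inputs of size $O(W)$.

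\myparagraph{Step 2: Assigning parts to workers} Give each part $K$ the weight $1/k+|K|/n$. The total weight is $O(1)$. Lay out the parts as consecutive half-open intervals of these lengths, tree by tree in preorder. Select each part whose interval contains a multiple of $1/p$, and take the closure of the selected parts in $H$. This selects $O(p)$ parts.

Assign one \emph{worker} to each selected part, and one to each component of unselected parts adjacent to a selected part. The remaining trees of $H$ each lie between two consecutive multiples of $1/p$. Assign one worker to all the trees between the same two multiples. There are $O(p)$ workers, and the assignment takes $O(1)$ primitives.

\begin{lemma}\label{lem:load}
In phase $\ell$, each worker has $O(1+\min(k,n/2^\ell)/p)$ parts that contain a live vertex. The sum of this bound over all phases is $O(\log n)$.
\end{lemma}
\begin{proof}
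Consider a worker with more than one part. Its parts occupy at most two intervals of the preorder, neither containing a multiple of $1/p$. Their weight is thus at most $2/p$. So there are at most $2k/p$ of them, with at most $2n/p$ vertices in all. Their union has at most two boundary edges in $F'$. By Lemma~\ref{lem:sparse} it contains $O(1+n/(p2^\ell))$ vertices of $V'_{\ell-1}$. The sum over phases is $O(h+W/p)=O(h)$.
\end{proof}

\myparagraph{Step 3: Propagating the changes} Each worker keeps a list of its parts that have live vertices, and takes $O(\log n)$ unused records in advance. At the start of phase $\ell$ the following invariant holds.
\begin{enumerate}[leftmargin=16pt]
\item The records $(v,\ell-1)$ for $v\in V'_{\ell-1}$ are correct for the new hierarchy, except that their up pointers are still the old ones (null in new records). These pointers tell whether $v\in V_\ell$.
\item Each part knows its entrances and which of their slots lead to other parts. The mailboxes of those slots are clear.
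\end{enumerate}
For $\ell=1$ the entrances are the gates and the origins, and we establish the invariant directly.

To \emph{gather}, a part reads the records of its own vertices within distance $63+r$ of its entrances, and labels them with its name and coin. Then, $r$ times, it sends everything it knows across each edge of $F'_{\ell-1}$ that leaves it, using the mailboxes at the other end. There are at most three such edges, so all messages have constant size. Any path enters another part at an entrance. Hence the part now knows all records within distance $r$ of its window. We take $r\ge16$.

In phase $\ell$, each part does the following.
\begin{enumerate}[leftmargin=16pt]
\item It gathers, and uses Lemma~\ref{lem:radius} to determine the outcome for each vertex $v$ of its window.
\item If $v$ is deleted, the part computes the $O(1)$ new RC nodes of $R(v)$. It writes the node of $v$ and the parent pointers of that node's children. It clears the parent pointer of $v$ if $v$ is a root. Any old records of $v$ at levels $\ell$ and above are detached and set aside.
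\item If $v$ survives, the part keeps the old record $(v,\ell)$ or takes a new one. It sets the up pointer of $(v,\ell-1)$ and clears the mailboxes of $(v,\ell)$.
\item It gathers again, to learn the addresses of the neighbors' level-$\ell$ records. It then fills in the records of its surviving window vertices.
\end{enumerate}

A vertex outside all windows is unaffected, by Lemma~\ref{lem:window}, so its old level-$\ell$ record or its old RC node is still correct. Pointers in such a record remain valid, because surviving records keep their addresses. A vertex of a piece is an entrance in the next phase exactly when it survives and its new star contains a current entrance of that piece. Such a star contains a gate, so the vertex is affected and the part finds it in its window. The gathered labels show which of its new neighbors belong to other parts. This restores the invariant.

A part accesses only its own records and RC nodes, apart from mailboxes and parent pointers. Each of these has a single writer, and parent pointers are not read in this step. A level-$\ell$ mailbox is cleared before the second gather of phase $\ell$, and its sender uses it only after hearing from its owner in that gather.

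A phase thus consists of $O(1)$ rounds, each taking constant time per live part. In a round, a worker performs all of its sends and then all of its receives. On the EREW PRAM we give each worker a processor and pad each round to the bound of Lemma~\ref{lem:load}. In the binary-forking model the workers synchronize through the mailboxes alone. A chain of dependencies passes through the rounds in order and through at most two workers in each round. In both models the span is $O(\log n)$ and the work is $O(p\log n)=O(W)$.

\myparagraph{Step 4: Cleaning up} The records set aside are the $(v,\ell)$ with $v\in V_\ell\setminus V'_\ell$, and such a $v$ lies in $N_\ell$. By Lemma~\ref{lem:sparse}, a zone of size below $2^{\ell+2}$ has $O(1)$ vertices of $V_\ell$. So in the old forest $F_\ell$, $v$ is an origin or is within constant distance of one of the $O(k)$ first live vertices on paths from gates. There are therefore $O(\min(k,n/2^\ell))$ such records at level $\ell$, and $O(W)$ in all. They form chains of known lengths at most $h$. A scan divides the chains among $O(p)$ threads, each with $O(h)$ records to free. We also return the unused records and erase the marks.

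Every vertex whose level changed was affected in the phase that deleted it, so the workers have found all $O(W)$ of them. We bucket them by level, using $O(p)$ threads with $h$ counters each and a scan. We do this first by old level, to vacate their directory positions, and then by new level, to assign new positions from the stacks.

\medskip
This proves the update bounds of Theorem~\ref{thm:main} for degree three. To build the structure, start with the edgeless forest, for which $V_1=\emptyset$, and insert all edges as one batch. This takes $O(n)$ work and $O(\log n)$ span. Weight changes are handled by adding the vertices concerned to $U_0$.

\subsection{Applications}\label{sec:apps}

\myparagraph{Queries} On a suitably annotated RC tree of a bounded-degree forest, each query in Theorem~\ref{thm:main} is answered by a read-only traversal in time proportional to the height~\cite{ABV05,AABDW20}. Our height is always $O(\log n)$. Also, any $k$ paths to the root contain at most $\min(15k,4n/2^\ell)$ vertices of level $\ell$, and so $O(k\log(1+n/k))$ nodes in all. This quantity governs the work of batch queries, and is bounded in~\cite{AABDW20} only in expectation.

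\myparagraph{Trees of higher degree} We use the standard reduction, as in~\cite{AABDW20}. A vertex becomes a path, consisting of the vertex itself and one copy per incident edge. The path edges and the copies get neutral weights. Spare copies are kept as isolated vertices on a stack, so $3n$ vertices suffice.

Suppose insertions are grouped by endpoint and deletions are given as pointers to edges. New copies are inserted as a run directly after their vertex. Maximal runs of deleted copies are found with Lemma~\ref{lem:list} and spliced out. This produces $O(k)$ updates at known slots, in $O(k)$ work and $O(\log n)$ span. For bounded degree, Step~1 does the grouping and an edge is found by scanning its endpoint. This completes the proof of Theorem~\ref{thm:main}.

For unbounded degree, the same bounds hold for batches in the form just described. The grouping can be done within these bounds on the EREW PRAM when $k\le n^{1-\Omega(1)}$, by sorting~\cite{C88}. It can be done for all $k$ in the binary-forking model if an atomic exchange is available, by pushing each update onto a list at its endpoint.

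\section{Lower Bounds}

The first part of Theorem~\ref{thm:lower} counts only memory probes, except when $k=\Omega(n)$, where it is the cost of reading the batch. The second part concerns the following class of queries.

\begin{definition}[Pointer-based query]\label{def:pointer}
Memory consists of records of $O(1)$ words, and each vertex has a record at a fixed address. A \emph{pointer-based} query at a vertex $v$ is read-only. It starts with the addresses of the record of $v$ and of $O(1)$ fixed records. It obtains further addresses only from the fields of records that it has read, and it must obtain the address of the vertex that it returns.
\end{definition}

\noindent The query may use any number of processors, and updates are not restricted. Our structure is in this class: annotate each RC node with a pointer to its least vertex, and walk to the root.

\begin{lemma}\label{lem:chain}
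Under the hypotheses of Theorem~\ref{thm:lower}(2), some query must follow a chain of $\Omega(\log(n/k))$ pointers.
\end{lemma}

\noindent The proofs of Theorem~\ref{thm:lower}(1) and Lemma~\ref{lem:chain} are in Appendix~\ref{app:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
By Lemma~\ref{lem:chain} it suffices to prove a bound of $\Omega(\log k)$. Given $\lfloor k/2\rfloor$ bits, use one batch to build two parallel paths that cross at position $i$ exactly when bit $i$ is one. Two queries then reveal the parity of the bits. Parity takes $\Omega(\log k)$ steps on a PRAM with exclusive writes~\cite{CDR86}. In the binary-forking model it takes $\Omega(k)$ instructions, and hence $\Omega(\log k)$ span.
\end{proof}

\section{Conclusion}

Batch-dynamic RC trees can be maintained deterministically with optimal work and logarithmic span, without concurrent memory access or without global synchronization between levels. Limiting clusters by size is what allows symmetry breaking and load balancing to be prepared once for all levels. Our constants are large, and we make no claim of practicality.

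Two questions remain. Our span lower bound assumes pointer-based queries and bounds the slower of updates and queries; we have not proved it for unrestricted queries or for updates alone. And for unbounded degrees and very large batches, our PRAM algorithm needs its input grouped by endpoint. Doing that grouping ourselves would call for deterministic semisorting in linear work and logarithmic span.

\begin{thebibliography}{99}
\small

\bibitem{AABD19} U.~A. Acar, D.~Anderson, G.~E. Blelloch, and L.~Dhulipala. Parallel batch-dynamic graph connectivity. In \emph{SPAA}, 2019.

\bibitem{AABDW20} U.~A. Acar, D.~Anderson, G.~E. Blelloch, L.~Dhulipala, and S.~Westrick. Parallel batch-dynamic trees via change propagation. In \emph{ESA}, 2020. arXiv:2002.05129.

\bibitem{ABV05} U.~A. Acar, G.~E. Blelloch, and J.~L. Vittes. An experimental analysis of change propagation in dynamic trees. In \emph{ALENEX}, 2005.

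\bibitem{ABJP25} A.~Amarilli, C.~Barloy, L.~Jachiet, and C.~Paperman. Dynamic membership for regular tree languages. arXiv:2504.17536, 2025.

\bibitem{AB24} D.~Anderson and G.~E. Blelloch. Deterministic and low-span work-efficient parallel batch-dynamic trees. In \emph{SPAA}, 2024. Bounds quoted from arXiv:2306.08786.

\bibitem{ABT20} D.~Anderson, G.~E. Blelloch, and K.~Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding-window model. In \emph{SPAA}, 2020.

\bibitem{AM91} R.~J. Anderson and G.~L. Miller. Deterministic parallel list ranking. \emph{Algorithmica}, 6, 1991.

\bibitem{BFGS20} G.~E. Blelloch, J.~T. Fineman, Y.~Gu, and Y.~Sun. Optimal parallel algorithms in the binary-forking model. In \emph{SPAA}, 2020. arXiv:1903.04650.

\bibitem{C88} R.~Cole. Parallel merge sort. \emph{SIAM J. Comput.}, 17(4), 1988.

\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70(1), 1986.

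\bibitem{CV88} R.~Cole and U.~Vishkin. Approximate parallel scheduling. Part I. \emph{SIAM J. Comput.}, 17(1), 1988.

\bibitem{CDR86} S.~Cook, C.~Dwork, and R.~Reischuk. Upper and lower time bounds for parallel random access machines without simultaneous writes. \emph{SIAM J. Comput.}, 15(1), 1986.

\bibitem{DD26} Q.~De~Man and L.~Dhulipala. Fast and theoretically-efficient batch-parallel link-cut trees, Euler tour trees, and treaps. In \emph{SPAA}, 2026. arXiv:2609.14746.

\bibitem{DSGD26} Q.~De~Man, A.~Sharma, K.~N. Gowda, and L.~Dhulipala. UFO trees: Practical and provably-efficient parallel batch-dynamic trees. In \emph{PPoPP}, 2026. arXiv:2601.10706.

\bibitem{DG18} B.~Dudek and P.~Gawrychowski. Slowing down top trees for better worst-case bounds. arXiv:1801.01059, 2018.

\bibitem{F97} G.~N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. \emph{SIAM J. Comput.}, 26(2), 1997.

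\bibitem{FS89} M.~L. Fredman and M.~E. Saks. The cell probe complexity of dynamic data structures. In \emph{STOC}, 1989.

\bibitem{GMT88} H.~Gazit, G.~L. Miller, and S.-H. Teng. Optimal tree contraction in the EREW model. In \emph{Concurrent Computations}, Plenum, 1988.

\bibitem{IBAB25} H.~Ikram, A.~Brady, D.~Anderson, and G.~E. Blelloch. Parallel batch queries on dynamic trees: Algorithms and experiments. arXiv:2506.16477, 2025.

\bibitem{J92} J.~J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.

\bibitem{MR85} G.~L. Miller and J.~H. Reif. Parallel tree contraction and its application. In \emph{FOCS}, 1985.

\bibitem{PD06} M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM J. Comput.}, 35(4), 2006.

\bibitem{PT07} M.~P\u{a}tra\c{s}cu and C.~E. Tarni\c{t}\u{a}. On dynamic bit-probe complexity. \emph{Theoretical Computer Science}, 380, 2007.

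\bibitem{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3), 1983.

\bibitem{TDB19} T.~Tseng, L.~Dhulipala, and G.~E. Blelloch. Batch-parallel Euler tour trees. In \emph{ALENEX}, 2019.

\end{thebibliography}

\appendix

\section{List Ranking in the Binary-forking Model}\label{app:list}

We prove Lemma~\ref{lem:list} by running the deterministic coin tossing of Cole and Vishkin~\cite{CV86} without barriers, and finishing with pointer jumping as in~\cite{BFGS20}.

\myparagraph{Channels} Each element starts as a process that represents a segment of length one. Consecutive processes share a \emph{channel}, which is a reusable two-way mailbox. To \emph{meet} on it, a process stores its message and continuation, and applies test-and-set to the flag. The first to arrive stops. The second clears the flag, swaps the messages, and resumes both processes. An end of a channel may be handed over in a message. To exchange values with both neighbors, a process forks the two meetings and joins them.

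\myparagraph{Shrinking the cycles} We run $\lceil\log\log m\rceil$ stages. A process that holds both ends of one channel is alone on its cycle, and is finished. In each stage, the other processes do the following.
\begin{enumerate}[leftmargin=16pt]
\item Starting from their indices, they perform two steps of deterministic coin tossing. In one step, a process takes as its new color the first bit position at which its color differs from its successor's, together with its own bit there. The result is a proper coloring with $O(\log\log m)$ colors.
\item They exchange colors, and the local minima become \emph{leaders}. They then exchange leader status.
\item Each leader absorbs the non-leaders that follow it, one at a time. A non-leader waits on its backward channel, and hands over its segment, its forward channel, and whether its successor is a leader.
\end{enumerate}
Every unfinished cycle has a leader, and no two leaders are adjacent. Between consecutive leaders the colors rise and then fall, so leaders are $O(\log\log m)$ apart. A stage therefore takes work linear in the number of unfinished processes, at least halves that number, and adds $O(\log\log m)$ to any chain of dependencies. All stages together take $O(m)$ work and $O((\log\log m)^2)$ span, plus $O(\log m)$ span to start and join the processes. The absorptions are recorded as binary trees of height $O((\log\log m)^2)$.

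\myparagraph{Ranking} At most $m/\log m$ unfinished processes remain. They learn their neighbors' names in one more exchange and are collected by a filter. We allocate $O(\log m)$ mailboxes for each, indexed by round and direction, and run $\lceil\log m\rceil$ rounds of pointer jumping. In round $i$, a process knows the processes $2^i$ steps ahead and behind, and sends each the name of the other.

Carrying minima in these messages identifies the least process on each cycle. A second run, with each cycle cut there, computes the prefix sums of the segment lengths. Both runs take $O(m)$ work and $O(\log m)$ span. Finally, a scan assigns a range of the output to each cycle, finished or not, and we pass positions down the absorption trees by forking. \qed

\section{Proofs of the Lower Bounds}\label{app:lower}

We may assume that $n/k$ exceeds a large constant. Otherwise Lemma~\ref{lem:chain} is trivial, and Theorem~\ref{thm:lower}(1) follows from the cost of reading a batch. Let $w=\Theta(\log n)$ be the word size. In the encoding arguments below, any random bits of the data structure are known to both encoder and decoder.

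\myparagraph{The instance} Let $m=k\lceil\sqrt n/k\rceil$, and let $M$ be the largest power of two with $m(M+1)\le n$. Then
\[
M\le m,\qquad w=O(\log m),\qquad\log M=\Theta(\log(n/k)).
\]
Arrange vertices in columns $0,\dots,M$ of $m$ vertices each, with the least vertices in column $0$. Join columns $j$ and $j+1$ by a perfect matching $\pi_j$, initially the identity. The forest consists of paths, which define a bijection $\Pi_j$ from column $0$ to column $j+1$.

In \emph{step} $t=0,\dots,M-1$, replace $\pi_{\mathrm{rev}(t)}$ by a uniformly random matching, where $\mathrm{rev}$ reverses $\log M$ bits. Including the initial links, this takes $O(Mm/k)$ batches.

For a power of two $s\ge2$, a \emph{block} of length $s$ consists of $s$ consecutive steps starting at a multiple of $s$. The indices that it updates form a residue class modulo $M/s$. Both proofs use the following fact.

\begin{lemma}\label{lem:entropy}
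Fix all random matchings except those of a block $B$ of length $s$. For each $j$ in some residue class modulo $M/s$, observe $\Pi_j$ at a fixed time after $B$. These observations have entropy at least $\frac14sm\log m$.
\end{lemma}
\begin{proof}
Take the observations in increasing order of $j$. The first involves at most one unknown matching, and each later one involves exactly one more. So they determine the leftmost $s-1$ unknown matchings, whose entropy is $(s-1)\log m!\ge\frac14sm\log m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(1)}

At the end of step $t$, ask in $m/k$ batches whether $x$ and $\Pi_{\mathrm{rev}(t)}(x)$ are connected, for each $x$ in column $0$. All answers are positive. Let $P$ be the expected total number of probes. We show that $P=\Omega(Mm\log M)$, which is $\Omega(k\log(n/k))$ per batch.

Consider a block of length $2s$ with halves $I$ and $J$, where $s\ge2$. Fix all random matchings outside $I$. Let $Y$ be the set of cells written during $I$, let $Z$ be the set of cells that $J$ reads before writing them, and let $T=Y\cap Z$.

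We encode the addresses of $T$ and their contents at the end of $I$. We also encode a set $Q$ that contains $Y\setminus Z$ and avoids $Z\setminus Y$. For $Q$ we give the index of the first suitable set in a shared sequence of uniformly random sets of cells. This takes $O(|Y|+|Z|+1)$ bits in expectation.

The decoder computes the memory before $I$, and simulates $J$ with every possible list of queries. When the simulation reads a cell that it has not written, the decoder uses the encoded value if the cell is in $T$. Otherwise it aborts if the cell is in $Q$, and uses the value from before $I$ if not. A simulation that does not abort is faithful, and the true list does not abort. So the true list is the only one that completes with all answers positive. It reveals $\Pi_{\mathrm{rev}(t)}$ for every $t\in J$.

Apply Lemma~\ref{lem:entropy} and sum over the $M/(2s)$ blocks of length $2s$:
\[
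\tfrac18Mm\log m\le O(w)\sum\E|T|+O(wM)+O(P).
\]
If $P\ge\varepsilon Mm\log m$ for a small constant $\varepsilon$, we are done. Otherwise $\sum\E|T|=\Omega(Mm)$ for each of the $\log M-1$ values of $s$. Charge each cell of $T$ to its first read in $J$. A read is charged only by the smallest block containing both it and the preceding write to its cell. Hence $P=\Omega(Mm\log M)$. \qed

\subsection{Proof of Lemma~\ref{lem:chain}}

Run the updates alone. By hypothesis they make $P=O(Mm\log M)$ probes in expectation. Suppose that every query can reach its answer by a chain of at most $\rho$ pointers. We may assume $\rho\le\varepsilon\log m$ for a small constant $\varepsilon$, since otherwise we are done.

\myparagraph{Epochs} Let $\beta\ge8$ be a large constant power of two, and let $D=\lfloor\log_\beta(M/2)\rfloor$. Choose $t$ uniformly from $\{M/2,\dots,M-1\}$. For $0\le i<D$, define the intervals of steps
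\[
I_i=(t-\beta^{i+1},\,t-\beta^i],\qquad J_i=(t-\beta^i,\,t].
\]
The \emph{epochs} $I_i$ are disjoint. Let $T_i$ be the set of cells that are read during $J_i$ at a time when their last write was in $I_i$.

Consider a read that occurs $d$ steps after the last write to its cell. It contributes to $T_i$ only if $d<\beta^{i+1}$, and then for at most $\min(d,\beta^i)$ values of $t$. The sum of $\min(d/\beta^i,1)$ over these $i$ is at most $3$. Therefore
\begin{equation}\label{eq:transfer}
\frac1D\sum_{i<D}\frac{\E|T_i|}{\beta^i}\le\frac{6P}{MD}=O(m\log\beta).
\end{equation}

For each vertex, fix a shortest chain to its answer after step $t$. The chain \emph{hits} $I_i$ if it follows a field last written in $I_i$. Let $q_i$ be the probability of this event for a uniformly random vertex of columns $1,\dots,M$. A chain hits at most $\rho$ epochs, so $\sum_iq_i\le\rho$.

\myparagraph{Encoding} Fix $t$ and $i$. The epoch $I_i$ contains a block $B$ of length $s=\beta^{i+1}/4$. Give the decoder all random matchings outside $B$, and a uniformly random residue class modulo $M/s$. Consider the $sm$ queries at the vertices of the columns $j+1$ with $j$ in this class. Their answers determine the corresponding $\Pi_j$.

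We encode the addresses of $T_i$ and their contents at the end of $I_i$. The decoder computes the memory before $I_i$, overwrites the cells of $T_i$, and runs $J_i$. It then knows the value after step $t$ of every cell whose last write was not in $I_i$.

For each query we send one bit saying whether its chain hits $I_i$. If it does, we send the answer in $\lceil\log m\rceil$ bits. If it does not, we send the starting record and the sequence of fields to follow. This takes $O(\rho+1)$ bits, and the decoder can follow the chain itself.

By Lemma~\ref{lem:entropy}, averaging over $t$ and the residue class,
\[
\tfrac14sm\log m\le O(w)\,(\E|T_i|+1)+sm\,\bigl(O(\rho+1)+q_i\log m\bigr).
\]
Divide by $sm\log m$, average over $i$, and apply~\eqref{eq:transfer}. This gives
\[
\frac1D\sum_{i<D}q_i\ \ge\ \frac14-O\!\left(\frac{\log\beta}\beta\right)-O(\varepsilon)-O\!\left(\frac1{\log m}\right)\ \ge\ \frac18
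\]
for suitable constants $\beta$ and $\varepsilon$. Hence $\rho\ge D/8=\Omega(\log(n/k))$. \qed

\end{document}
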